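\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Pl}{\Phi_\lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A short proof of the exit identities for L\'evy processes\\
under Poissonian observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the exit identities of Albrecher, Ivanovs and Zhou
for a spectrally negative L\'evy process inspected at the epochs of an
independent Poisson process. Inverting Wald's identity at the exit time gives
one linear equation between the probability of leaving upwards and the
transform of the undershoot. The two-sided identities are read off from this
equation. The argument is the same for all types of paths and all killing
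rates, and it uses neither the Wiener--Hopf factorization nor formulas for
potential densities.
\end{abstract}

\section{Introduction}\label{intro}
Let $X$ be a L\'evy process without positive jumps whose paths are not a.s.\
non-increasing. We write $\p_x$ and $\e_x$ when $X(0)=x\in\mathbb R$, and omit
the index when $x=0$. Let $T_1<T_2<\cdots$ be the epochs of an independent
Poisson process of rate $\lambda>0$. Passage of a level $b$ can be detected
either at once or at one of these epochs, which leads to the times
\begin{align*}
\tau_b^-&:=\inf\{t\ge0: X(t)<b\}, & \tau_b^+&:=\inf\{t\ge0: X(t)>b\},\\
T_b^-&:=\inf\{T_i: X(T_i)<b\}, & T_b^+&:=\inf\{T_i: X(T_i)>b\},
\end{align*}
with $\inf\varnothing=\infty$. In risk theory, $T_0^-$ is the time at which an
inspector first finds the surplus negative.

Albrecher, Ivanovs and Zhou~\cite{AIZ} solved the resulting exit problems in
terms of scale functions. Their proofs treat the problems one at a time, using
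potential densities, convolution identities between scale functions with
different killing rates, and a separate limiting argument for paths of
unbounded variation. Albrecher and Ivanovs~\cite{AI} later found a shorter route
to the two one-sided identities. It combines the space-time Wiener--Hopf
factorization with the classical transform of the time and deficit of ruin.
The two-sided problems are related to each other in~\cite{AI}, but are not
evaluated there. Landriault, Li, Wong and Xu~\cite{LLWX} generalized the
identities by first computing the potential measures of the observed process.
Some cases can also be extracted from results on occupation times~\cite{LRZ},
or from the Volterra equations for state-dependent killing in~\cite{LP,NP}.

The proof given here rests on two observations. The overshoot at $T_a^+$ is
exponential, whichever lower boundary is imposed. Moreover, Wald's identity at
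the exit time, divided by the Laplace exponent, is the Laplace transform of an
identity for the scale function. Together they give a linear equation in two
unknowns, and a special value of the transform variable removes one of them.
This is a martingale argument, an approach which in~\cite{AIZ} was thought to
require guessing the answer. Here the inversion supplies the right function.

The individual devices have precedents. Martingale proofs of the classical
exit identities are reviewed in~\cite{KP}, and Loeffen~\cite{L} obtains compact
overshoot formulas by applying It\^o calculus to well-chosen functions.
Combining a memoryless overshoot with optional stopping is a familiar method
for processes with exponential jumps, see for example~\cite{KW}. That the
overshoot at $T_a^+$ is exponential in the absence of a lower boundary is noted
in~\cite[Remark~3.1]{AIZ}.

Section~\ref{standard} lists the textbook facts that we use, Section~\ref{results}
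states the identities, and Section~\ref{proofs} proves them. The symbol $e_u$
stands for an independent exponential random variable of rate $u$.

\section{Standard exit theory}\label{standard}
We allow killing at a rate $q\ge0$ and keep it implicit. Thus $X$ is sent to a
cemetery state at the time $e_q$, with $e_0=\infty$, and $X(\infty)$ is the
cemetery as well. Every function vanishes at the cemetery, and no level is
passed there. For the unkilled process this amounts to discounting at rate $q$
up to the exit time. The Laplace exponent $\psi$, given by
\[
\e\,\ee^{\theta X(t)}=\ee^{t\psi(\theta)},\qquad\theta\ge0,
\]
includes the term $-q$. Let $\Phi$ be its largest zero, and let $\Pl>\Phi$ be
the solution of $\psi(\theta)=\lambda$.

We use the following facts, see~\cite[Theorems 3.12 and 8.1]{K}. For $x\le a$
we have $X(\tau_a^+)=a$ on $\{\tau_a^+<\infty\}$, and
\begin{equation}\label{up}
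\p_x(\tau_a^+<\infty)=\ee^{-\Phi(a-x)}.
\end{equation}
The scale function $W$ vanishes on $(-\infty,0)$, is continuous and
non-decreasing on $[0,\infty)$, is positive on $(0,\infty)$, and satisfies
\begin{gather}
\int_0^\infty\ee^{-\theta y}W(y)\,\D y=\frac1{\psi(\theta)},\qquad\theta>\Phi,
\label{Wtransform}\\
\p_x(\tau_a^+<\tau_0^-)=\frac{W(x)}{W(a)},\qquad x\le a,\ a>0.\label{Wexit}
\end{gather}

For $x\in\mathbb R$ and $\theta\ge0$, the second scale function is
\[
Z(x,\theta):=\ee^{\theta x}\Bigl(1-\psi(\theta)\int_0^x\ee^{-\theta y}W(y)\,\D y\Bigr),
\]
so that $Z(x,\theta)=\ee^{\theta x}$ for $x\le0$. By~\eqref{Wtransform},
\begin{equation}\label{Z}
Z(x,\theta)=\psi(\theta)\int_0^\infty\ee^{-\theta y}W(x+y)\,\D y,
\qquad x\in\mathbb R,\ \theta>\Phi.
\end{equation}
As $a\to\infty$, the ratio $W(a)/W(a+y)=\p(\tau_y^+<\tau_{-a}^-)$ increases to
$\ee^{-\Phi y}$ for every $y\ge0$. Hence \eqref{Z} gives
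\begin{equation}\label{limit}
\lim_{a\to\infty}\frac{Z(a,\theta)}{W(a)}=\frac{\psi(\theta)}{\theta-\Phi},
\qquad\theta>\Phi.
\end{equation}

\section{Results}\label{results}
The three theorems below are those of~\cite{AIZ} and carry the same numbers.
The first is the main one. The killing rate $q\ge0$ is arbitrary, and
expressions that are singular at $\theta=\Phi$ or $\theta=\Pl$ stand for their
limits.

\begin{theorem}\label{thm1}
Let $a,\theta\ge0$ and $x\le a$. Then
\begin{align}
\e_x\bigl(\ee^{\theta X(T_0^-)};T_0^-<\infty\bigr)
&=\frac{\lambda}{\lambda-\psi(\theta)}\Bigl(Z(x,\theta)-Z(x,\Pl)
\frac{\psi(\theta)(\Pl-\Phi)}{\lambda(\theta-\Phi)}\Bigr),\label{A}\\
\e_x\bigl(\ee^{\theta X(T_0^-)};T_0^-<\tau_a^+\bigr)
&=\frac{\lambda}{\lambda-\psi(\theta)}\Bigl(Z(x,\theta)-Z(x,\Pl)
\frac{Z(a,\theta)}{Z(a,\Pl)}\Bigr),\label{B}\\
\e_x\bigl(\ee^{-\theta(X(T_a^+)-a)};T_a^+<\infty\bigr)
&=\frac{\Pl-\Phi}{\Pl+\theta}\,\ee^{-\Phi(a-x)},\label{C}\\
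\e_x\bigl(\ee^{-\theta(X(T_a^+)-a)};T_a^+<\tau_0^-\bigr)
&=\frac{\lambda}{\Pl+\theta}\,\frac{W(x)}{Z(a,\Pl)},\label{D}\\
\e_x\bigl(\ee^{\theta X(\tau_0^-)};\tau_0^-<T_a^+\bigr)
&=Z(x,\theta)-\frac{W(x)}{\theta-\Pl}\Bigl(\psi(\theta)
-\lambda\frac{Z(a,\theta)}{Z(a,\Pl)}\Bigr).\label{E}
\end{align}
\end{theorem}

Poissonian observation of both boundaries involves the symmetric function
\[
\tilde Z(x,\alpha,\beta):=
\frac{\psi(\alpha)Z(x,\beta)-\psi(\beta)Z(x,\alpha)}{\alpha-\beta},
\]
extended to $\alpha=\beta$ by continuity.

\begin{theorem}\label{thm2}
Let $a,\theta\ge0$ and $x\le a$. Then
\begin{align}
\e_x\bigl(\ee^{\theta X(T_0^-)};T_0^-<T_a^+\bigr)
&=\frac{\lambda}{\lambda-\psi(\theta)}\Bigl(Z(x,\theta)-Z(x,\Pl)
\frac{\tilde Z(a,\Pl,\theta)}{\tilde Z(a,\Pl,\Pl)}\Bigr),\label{F}\\
\e_x\bigl(\ee^{-\theta(X(T_a^+)-a)};T_a^+<T_0^-\bigr)
&=\frac{\lambda}{\Pl+\theta}\,\frac{Z(x,\Pl)}{\tilde Z(a,\Pl,\Pl)}.\label{G}
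\end{align}
\end{theorem}

For completeness we include the consequences for reflected processes. Under
$\e_x^0$ the process is reflected from below at $0$, and under $\e_x^a$ from
above at $a$. In both cases $R(t)$ is the total amount of regulation up to time
$t$. Given $a>0$ and $\vartheta\ge0$, put
\[
K(\theta):=(\theta+\vartheta)Z(a,\theta)-\psi(\theta)W(a)
=\partial_aZ(a,\theta)+\vartheta Z(a,\theta).
\]
By~\eqref{Z}, $K(\Pl)>0$ unless $\vartheta=0$ and $W$ is constant on
$[a,\infty)$. This happens only for a pure drift with $q=\vartheta=0$, in which
case~\eqref{I} below is not defined.

\begin{theorem}\label{thm3}
Let $a>0$, $\theta,\vartheta\ge0$ and $x\le a$. Then
\begin{align}
\e_x^0\bigl(\ee^{-\vartheta R(T_a^+)-\theta(X(T_a^+)-a)};T_a^+<\infty\bigr)
&=\frac{\lambda}{\Pl+\theta}\,
\frac{Z(x,\vartheta)}{\tilde Z(a,\vartheta,\Pl)},\label{H}\\
\e_x^a\bigl(\ee^{-\vartheta R(T_0^-)+\theta X(T_0^-)};T_0^-<\infty\bigr)
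&=\frac{\lambda}{\lambda-\psi(\theta)}
\Bigl(Z(x,\theta)-Z(x,\Pl)\frac{K(\theta)}{K(\Pl)}\Bigr).\label{I}
\end{align}
\end{theorem}

\section{Proofs}\label{proofs}
Fix $a\ge0$ and $x\le a$. Stopping times refer to the joint filtration of $X$
and the Poisson process, with the usual augmentation.

\begin{lemma}\label{overshoot}
Identity~\eqref{C} holds. Moreover:
\begin{itemize}
\item[(a)] for $\sigma=\tau_0^-$ and for $\sigma=T_0^-$, the overshoot
$X(T_a^+)-a$ given $\{T_a^+<\sigma\}$ has the law of $e_{\Pl}$;
\item[(b)] $\sup_{t\le T_a^+}\ee^{sX(t)}$ is $\p_x$-integrable for $0\le s<\Pl$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi=X(T_1)$ under $\p$, and let $\kappa=\p(\xi>0)$, which is positive. The
strong Markov property and~\eqref{up}, with additional killing at rate
$\lambda$, give
\begin{equation}\label{tail}
\p(\xi>y)=\p(\tau_y^+<T_1)\,\kappa=\kappa\,\ee^{-\Pl y},\qquad y\ge0.
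\end{equation}
Call the left side of~\eqref{C} $g(x)$. Stopping at $\tau_a^+$ shows that
$g(x)=\ee^{-\Phi(a-x)}g(a)$. Conditioning on the first observation then gives
\[
g(a)=\e(\ee^{-\theta\xi};\xi>0)+g(a)\,\e(\ee^{\Phi\xi};\xi\le0).
\]
Since $\psi(\Phi)=0$, we have $\e\,\ee^{\Phi\xi}=1$. So by~\eqref{tail},
\[
g(a)=\frac{\e(\ee^{-\theta\xi};\xi>0)}{\e(\ee^{\Phi\xi};\xi>0)}
=\frac{\Pl-\Phi}{\Pl+\theta},
\]
which proves~\eqref{C}.

(a) By~\eqref{C}, from any starting point in $(-\infty,a]$ the possibly
defective law of the overshoot is a multiple of the law of $e_{\Pl}$. As
$X(\sigma)\le0\le a$, the strong Markov property at $\sigma$ shows the same for
its restriction to $\{\sigma<T_a^+\}$. Subtracting the second measure from the
first leaves the restriction to $\{T_a^+<\sigma\}$.

(b) Let $b\ge a$. Given $\tau_b^+<T_a^+$, the next observation exceeds $b$ with
probability $\kappa$, and it then takes place at $T_a^+$. Hence
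\[
\kappa\,\p_x(\tau_b^+<T_a^+)\le\p_x(X(T_a^+)>b)\le\ee^{-\Pl(b-a)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{key}
For every stopping time $\rho\le T_0^-\wedge T_a^+$ and every $\theta>\Phi$,
\begin{equation}\label{keyZ}
Z(x,\theta)=\e_xZ(X(\rho),\theta)
-\frac{\psi(\theta)}{\lambda}\,\e_x\bigl(\ee^{\theta X(T_0^-)};\rho=T_0^-<\infty\bigr).
\end{equation}
If also $\rho\le\tau_0^-$, then the last term vanishes and
$W(x)=\e_xW(X(\rho))$.
\end{lemma}

\begin{proof}
Let $U(\D y)=\e_x\int_0^\rho 1_{\{X(t)\in\D y\}}\,\D t$ and $\Phi<s<\Pl$. Stop
the martingale $\ee^{sX(t)}-\psi(s)\int_0^t\ee^{sX(u)}\,\D u$ at $\rho\wedge t$
and let $t\to\infty$. By~\eqref{tail} the observations cannot stay in $[0,a]$
for ever, so a.s.\ either $\rho$ is finite or $X$ is killed.
Lemma~\ref{overshoot}(b) and monotone convergence therefore give Wald's identity
\[
\e_x\ee^{sX(\rho)}=\ee^{sx}+\psi(s)\int_{\mathbb R}\ee^{sy}\,U(\D y)<\infty.
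\]
Divide by $\psi(s)>0$, and note that
$\ee^{sz}/\psi(s)=\int_{\mathbb R}\ee^{sy}W(z-y)\,\D y$ by~\eqref{Wtransform}.
The result says that the two sides of
\begin{equation}\label{measure}
\e_xW(X(\rho)-y)\,\D y=W(x-y)\,\D y+U(\D y)
\end{equation}
have the same finite bilateral Laplace transform on $(\Phi,\Pl)$. Both are
positive measures, so they are equal.

Integrate $\psi(\theta)\ee^{\theta y}$ over $y<0$ against~\eqref{measure}.
By~\eqref{Z}, the first two terms become $\e_xZ(X(\rho),\theta)$ and
$Z(x,\theta)$. For the third, the compensation formula for the Poisson process
and $\rho\le T_0^-$ give
\[
\lambda\int_{(-\infty,0)}\ee^{\theta y}\,U(\D y)
=\e_x\sum_{i:\,T_i\le\rho}\ee^{\theta X(T_i)}1_{\{X(T_i)<0\}}
=\e_x\bigl(\ee^{\theta X(T_0^-)};\rho=T_0^-<\infty\bigr).
\]
This proves~\eqref{keyZ}. If $\rho\le\tau_0^-$, then $U$ has no mass on
$(-\infty,0)$. So this term is zero, and
$\e_xW(X(\rho)+\varepsilon)=W(x+\varepsilon)$ for almost every $\varepsilon>0$.
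Let $\varepsilon\downarrow0$ along such values, using that $W$ is
non-decreasing and right-continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Identity~\eqref{C} is in Lemma~\ref{overshoot}. In \eqref{A}, \eqref{B},
\eqref{E} and~\eqref{F} it suffices to consider $\theta>\Phi$. Indeed, the left
sides, as well as $\psi$ and $Z(x,\cdot)$, are analytic for $\theta>0$ and
continuous for $\theta\ge0$, so the identities extend once the denominators are
cleared. In each of the two-sided problems, $p$ denotes the probability that
the upper passage comes first, and $m(\theta)$ denotes
$\e_x(\ee^{\theta X(\rho)};\text{the lower passage comes first})$, where $\rho$
is the exit time. The two passages never occur at the same finite time.

\begin{proof}[Proof of Equations \eqref{B} and \eqref{A}]
For $\rho=T_0^-\wedge\tau_a^+$, equation~\eqref{keyZ} reads
\begin{equation}\label{linear}
Z(x,\theta)=\Bigl(1-\frac{\psi(\theta)}{\lambda}\Bigr)m(\theta)+p\,Z(a,\theta).
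\end{equation}
At $\theta=\Pl$ the first term on the right disappears, so
$p=Z(x,\Pl)/Z(a,\Pl)$. Solving for $m(\theta)$ gives~\eqref{B}. Letting
$a\to\infty$ and using~\eqref{limit} gives~\eqref{A}.
\end{proof}

\begin{proof}[Proof of Equations \eqref{D} and \eqref{E}]
Take $\rho=\tau_0^-\wedge T_a^+$. We have $W(X(\tau_0^-))=0$ a.s.\ on
$\{\tau_0^-<\infty\}$. Indeed, if $X(\tau_0^-)=0$, then $X$ enters
$(-\infty,0)$ immediately afterwards, and by the strong Markov property
and~\eqref{Wexit} this can have positive probability only if $W(0)=0$. The two
lemmas now give
\[
W(x)=p\,\e W(a+e_{\Pl}),\qquad
Z(x,\theta)=m(\theta)+p\,\e Z(a+e_{\Pl},\theta).
\]
Both averages follow from~\eqref{Z} (compare~\cite[Lemma~1]{AI}):
\begin{align}
\e W(a+e_{\Pl})&=\frac{\Pl}{\lambda}Z(a,\Pl),\nonumber\\
\e Z(a+e_{\Pl},\theta)
&=\Pl\psi(\theta)\int_0^\infty
\frac{\ee^{-\theta y}-\ee^{-\Pl y}}{\Pl-\theta}\,W(a+y)\,\D y
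=\frac{\Pl}{\lambda}\tilde Z(a,\Pl,\theta),\label{average}
\end{align}
where the fraction is $y\ee^{-\Pl y}$ if $\theta=\Pl$. Therefore
\begin{equation}\label{pm}
p=\frac{\lambda}{\Pl}\,\frac{W(x)}{Z(a,\Pl)},\qquad
m(\theta)=Z(x,\theta)-W(x)\frac{\tilde Z(a,\Pl,\theta)}{Z(a,\Pl)}.
\end{equation}
The second formula is~\eqref{E}. By Lemma~\ref{overshoot}(a), the left side
of~\eqref{D} is $p\,\Pl/(\Pl+\theta)$, so the first formula gives~\eqref{D}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}
For $\rho=T_0^-\wedge T_a^+$, the two lemmas give~\eqref{linear} with
$Z(a,\theta)$ replaced by the average~\eqref{average}. Putting $\theta=\Pl$, we
find
\[
p=\frac{\lambda}{\Pl}\,\frac{Z(x,\Pl)}{\tilde Z(a,\Pl,\Pl)}.
\]
Solving for $m(\theta)$ gives~\eqref{F}, and multiplying $p$ by
$\Pl/(\Pl+\theta)$ gives~\eqref{G}.\qed

\subsection{Proof of Theorem~\ref{thm3}}
This deduction follows~\cite{AIZ}, with less algebra. As there, we use two
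identities for continuous observation, valid for $0\le x\le a$ and
$\theta,\vartheta\ge0$, see~\cite{IP}:
\begin{align}
\e_x^0\bigl(\ee^{-\vartheta R(\tau_a^+)};\tau_a^+<\infty\bigr)
&=\frac{Z(x,\vartheta)}{Z(a,\vartheta)},\label{cl1}\\
\e_x^a\bigl(\ee^{-\vartheta R(\tau_0^-)+\theta X(\tau_0^-)};\tau_0^-<\infty\bigr)
&=Z(x,\theta)-\frac{W(x)K(\theta)}{W'_+(a)+\vartheta W(a)},\label{cl2}
\end{align}
where $W'_+$ is the right derivative of $W$.

\begin{proof}[Proof of Equation \eqref{H}]
Let $f(x)$ be the left side. Stopping at $\tau_a^+$ and using~\eqref{cl1} gives
$f(x)=f(0)Z(x,\vartheta)$ for $0\le x\le a$. For $x<0$ this holds because
$R(0)=-x$. Now start at $a$ and stop at the exit time $\tau_0^-\wedge T_a^+$ of
the free process. By \eqref{D} and~\eqref{pm},
\[
f(a)=f(0)Z(a,\vartheta)+\frac{W(a)}{Z(a,\Pl)}
\Bigl(\frac{\lambda}{\Pl+\theta}-f(0)\tilde Z(a,\Pl,\vartheta)\Bigr).
\]
The bracket must vanish, which determines $f(0)$.
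\end{proof}

\begin{proof}[Proof of Equation \eqref{I}]
Let $f(x)$ be the left side. By continuity we may assume $\theta\ne\Pl$.
Stopping at $T_0^-\wedge\tau_a^+$ and using \eqref{B} and the value of $p$
in~\eqref{linear}, we see that
\[
f(x)=cZ(x,\theta)+dZ(x,\Pl),\qquad x\le a,
\]
with $c=\lambda/(\lambda-\psi(\theta))$ and some constant $d$. In particular,
$f(y)=c\,\ee^{\theta y}+d\,\ee^{\Pl y}$ for $y\le0$. Starting at $a$ and
stopping at $\tau_0^-$, which is a.s.\ not an observation epoch, we get
from~\eqref{cl2} that
\[
f(a)=f(a)-\frac{W(a)}{W'_+(a)+\vartheta W(a)}\bigl(cK(\theta)+dK(\Pl)\bigr).
\]
Thus $d=-cK(\theta)/K(\Pl)$.
\end{proof}

The only fluctuation theory used for Theorems~\ref{thm1} and~\ref{thm2}
is \eqref{up}--\eqref{Wexit}. In particular, the classical transform of the
deficit at ruin, which is an input in both \cite{AIZ} and~\cite{AI}, is not
needed: its two-sided form is the case $\rho=\tau_0^-\wedge\tau_a^+$
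of~\eqref{keyZ}. For that choice of $\rho$, equation~\eqref{measure} contains
the well-known potential density on an interval~\cite[Theorem~8.7]{K}. The
saving comes from applying~\eqref{measure} directly at the Poissonian exit
time. The process is then never restarted at $0$, which is the step that forces
the distinction between bounded and unbounded variation in the proof
of~\eqref{B} in~\cite{AIZ}.

\end{document}
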